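\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pf}{\noindent[proof]\\}
\newcommand{\qed}{\hfill(Q.E.D.)\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Repetitions of degenerate periodic orbits in semiclassical trace formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contribution of the $m$-th repetition of a periodic orbit to the semiclassical trace formula is studied without any assumption on the monodromy matrix. We derive a repetition formula which includes the Maslov phase and holds to all orders in $\hbar$. For an isolated orbit of an analytic system, every coefficient of the expansion is, up to an explicit factor, a rational function of $m$ and of the $m$-th powers of the multipliers. It follows that the order of the contribution is an eventually periodic function of $m$, and an example shows that exceptional values of $m$ do occur. When the non-degenerate directions are unstable, we show that the Bohr-Sommerfeld type condition survives the degeneracy, with branch points in place of poles.
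\end{abstract}

\tableofcontents

\section{Introduction}

In Gutzwiller's trace formula \cite{gutz}, each periodic orbit appears together with all of its repetitions. To extract a quantization condition from an orbit, one has to know how its contribution depends on the repetition number $m$. This paper determines that dependence for orbits with arbitrary degeneracy.

For non-degenerate orbits, Sugita \cite{sugita} obtained the Maslov index of the repetitions from a classification of quadratic phase space path integrals. In terms of the stability angles $\zeta_a$ and a winding number $k$, his result gives the amplitude
\begin{equation}
K_m=\frac{(-1)^{km}}{\prod_a 2i\sin(m\zeta_a/2)}.
\label{old}
\end{equation}
The sum over $m$ then leads to a Bohr-Sommerfeld type condition of the kind proposed by Miller \cite{miller}. The index itself is by now well understood. It is the Conley-Zehnder index \cite{mein}, and the iteration theory of Bott and Long \cite{bott,long} covers all linear systems, degenerate or not (see the review \cite{sun}).

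For a degenerate orbit, however, (\ref{old}) is infinite, and the linearized flow does not even determine the power of $\hbar$. Clean families of orbits were treated in \cite{dg}. The dependence on $m$ at all orders is known from quantum Birkhoff normal forms for non-degenerate orbits with non-resonant angles \cite{guil,zel,isz}. For a fixed degenerate orbit one has an oscillatory integral \cite{cdv}, which has been evaluated for particular normal forms \cite{oh,ss,lm,popov}. To our knowledge, the general results on repetitions of degenerate orbits are topological. They say that the local Morse or Floer homology is unchanged, up to a shift of degree, by repetitions which create no new multiplier $1$ \cite{gm,gg}. Such repetitions are called admissible.

We prove the corresponding law for the trace formula. Let the multiplier $1$ have algebraic multiplicity $2n_0$. For an isolated orbit of an analytic system, with action $R$, the contribution of an admissible repetition has the expansion
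\begin{equation}
e^{imR/\hbar}\,\frac{(\pm1)^{m-1}}{m^{n_0}}
\prod_{\zeta_a\neq0}\frac{\sin(\zeta_a/2)}{\sin(m\zeta_a/2)}\;
\sum_{\sigma,l}Q_{\sigma,l}(m)\Big(\frac m\hbar\Big)^{\sigma}
\Big(\log\frac m\hbar\Big)^{l}.
\label{new}
\end{equation}
Here each $Q_{\sigma,l}$ is a polynomial in $m^{\pm1}$, $e^{-im\zeta_a}$ and $(1-e^{-im\zeta_a})^{-1}$. Jordan blocks, resonances and any type of singularity of the action are allowed. Finitely many formulas of this form cover all $m$, admissible or not.

Formula (\ref{new}) has two consequences. First, the order in $\hbar$ of the $m$-th contribution is an eventually periodic function of $m$. This remains true for a sum over several orbits, where cancellations like those of \cite{kv} may occur. Unlike the local homology, the order need not be the same for all admissible $m$. Second, the quantization condition of \cite{sugita} for unstable orbits extends to degenerate orbits and to every order in $\hbar$.

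The idea is to split a closed path of $m$ periods into its average over the periods and a fluctuation. All the degeneracy lies in the average, while the fluctuation can be integrated by ordinary stationary phase. This splitting is that of Bott and of Gromoll and Meyer \cite{bott,gm}, and resembles the centroid method of \cite{fk}. Feynman graphs on repeated non-degenerate orbits were used in \cite{cdmv,zel2}. What we add is the control of every graph as a function of $m$ for an arbitrary monodromy matrix, and the passage of this control through the remaining degenerate integral.

In \S\ref{path} we define the contribution of an orbit and write it as a time-sliced path integral. The repetition formula is proved in \S\ref{rep} for smooth Hamiltonians. In \S\ref{asy} we derive (\ref{new}) and the periodicity, and \S\ref{sum} treats the sum over repetitions. Appendix \ref{direct} contains the example, and Appendix \ref{quoted} states the standard results which we use. All expansions are for fixed $m$ as $\hbar\to0$. As in \cite{sugita}, the sum over $m$ is taken after this expansion.

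\section{Path integral for a repeated orbit}\label{path}

\subsection{Contribution of an orbit}

Let $x=(p,q)\in\mathbb R^{2n}$. Let $\hat H$ be the Weyl quantization of a real symbol with an expansion $H+\hbar^2H_2+\hbar^3H_3+\cdots$ in the class of smooth functions which are bounded with all derivatives. We treat two cases together.
\begin{itemize}
\item[(I)] The Hamiltonian has period $1$ in time, and $\Phi$ and $\hat U$ are the classical and quantum evolutions over one period. The periodicity condition for $m$ periods is $\Phi^m(x)=x$.
\item[(II)] The Hamiltonian is time-independent, with flow $\Phi_t$, and an energy $E$ is fixed. The periodicity condition is $\Phi_{m\tau}(x)=x$, $H(x)=E$, with unknowns $(x,\tau)$.
\end{itemize}
Let $\Gamma$ be a compact connected set of solutions for $m=1$, with $\tau=T_0>0$ in case (II). We assume that the eigenvalues of the monodromy matrix $M\in Sp(2n,\mathbb R)$, called the multipliers, are the same at all points of $\Gamma$. The basic examples are one fixed point in case (I) and one closed orbit in case (II). A family generated by a compact connected symmetry group is also allowed. We call $\Gamma$ an orbit in all these cases.

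We say that $\Gamma$ is {\em isolated at $m$} if the condition for $m$ periods has no other solution near $\Gamma$. Its contributions to the partition function and to the trace of the resolvent are then
\begin{align}
\mbox{(I)}\quad& Z_m=\Tr(\hat U^m\hat\chi),\\
\mbox{(II)}\quad& g_m=\frac1{i\hbar}\int dT\,\varphi(T/m)\,e^{iET/\hbar}\,
\Tr(e^{-iT\hat H/\hbar}\hat\chi).
\end{align}
The smooth cutoffs $\chi(x)$ and $\varphi(\tau)$ equal $1$ near $\Gamma$, and their compact supports are small enough to exclude other solutions. Another choice of the cutoffs, or of the quantization $\hat\chi$, changes the result by $O(\hbar^\infty)$. We omit such errors from the notation.

\subsection{Time slicing}

Divide one period into $N$ short slices. The flow over the $k$-th slice, $(p_k,q_k)\mapsto(p_{k+1},q_{k+1})$, has a generating function $S_k(q_{k+1},p_k)$ given by the Hamilton-Jacobi equation:
\begin{equation}
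q_k=\partial_pS_k,\qquad p_{k+1}=\partial_qS_k .
\label{gen}
\end{equation}
Up to an operator of norm $O(\hbar^\infty)$, the propagator over the slice has the kernel
\begin{equation}
\int\frac{dp_k}{(2\pi\hbar)^n}\,
e^{i[S_k(q_{k+1},p_k)-p_k\cdot q_k]/\hbar}\,a_k(q_{k+1},p_k;\hbar).
\end{equation}
Here $a_k$ has an expansion in powers of $\hbar$ with leading term $(\det\partial_p\partial_qS_k)^{1/2}>0$. This is the standard short-time parametrix (\cite{robert}, Ch.~IV; \cite{zw}, Ch.~10). The number $N$ is fixed from now on.

Collect the variables of one period into
$y=(p_0,q_1,p_1,\dots,p_{N-1},q_N)\in\mathbb R^D$, where $D=2nN$, and put
\begin{equation}
W(y)=\sum_{k=0}^{N-1}S_k-\sum_{k=1}^{N-1}p_k\cdot q_k,\qquad
b(y;\hbar)=\prod_ka_k\sim b_0+\hbar b_1+\cdots .
\end{equation}
Define a constant matrix $B$ by $y^TBy'=p_0\cdot q_N'$. The action of a closed path of $m$ periods is
\begin{equation}
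R_m=\sum_{j\in\mathbb Z/m}\big\{W(y_j)-y_j^TBy_{j-1}\big\}.
\end{equation}
In case (II) we put $T=m\tau$. Then $W$ and $b$ also depend on $\tau$, and we add $E\tau$ to $W$. By (\ref{gen}) and the Hamilton-Jacobi equation, the critical points of $R_m$ correspond to the solutions of the periodicity condition.

Multiply the kernels and take the trace. The region away from the critical points is negligible by integration by parts. We obtain $Z_m=I_m$ in case (I) and $g_m=(m/i\hbar)I_m$ in case (II), where
\begin{equation}
I_m=(2\pi\hbar)^{-mD/2}\int e^{iR_m/\hbar}\,\rho\prod_{j}b(y_j;\hbar)\,dy_j\;(d\tau).
\label{Im}
\end{equation}
The function $\rho$ is any cutoff with small support which equals $1$ near the critical points coming from $\Gamma$.

We write $z=y$ in case (I) and $z=(y,\tau)$ in case (II). The action of one period is denoted by $\Psi(z)=R_1$, and $C$ is the set of its critical points which corresponds to $\Gamma$.

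\section{General treatment of repetitions}\label{rep}

\subsection{The repetition formula}

Write the multipliers as $e^{\pm i\zeta_a}$ $(1\le a\le n)$ with ${\rm Im}\,\zeta_a\le0$, and put $\eta_a=e^{-i\zeta_a}$. We order them so that $\eta_a\ne1$ for $a\le n_1$, and take $\zeta_a=0$ for the remaining $n_0=n-n_1$ pairs. A positive integer $m$ is {\em admissible} if $\eta_a^m\neq1$ for all $a\le n_1$.

Let $\cQ$ be the complex algebra of functions of the admissible integer $m$ generated by
\begin{equation}
m,\qquad \frac1m,\qquad \eta_a^m,\qquad \frac1{1-\eta_a^m}\qquad(a\le n_1).
\end{equation}
We also put
\begin{equation}
J_m=\frac{\epsilon^{m-1}}{m^{n_0}}\prod_{a\le n_1}
\frac{\sin(\zeta_a/2)}{\sin(m\zeta_a/2)},
\label{J}
\end{equation}
where the sign $\epsilon=\pm1$ is fixed in (\ref{eps}) below.

For any $z$, the Hessian of $S_k$ generates a symplectic matrix $M_k(z)$ through the linearization of (\ref{gen}). Put $M(z)=M_{N-1}(z)\cdots M_0(z)$. On $C$ this is the monodromy matrix.

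\begin{thm}\label{T1}
Let $\Gamma$ be isolated at $1$. Then it is isolated at every admissible $m$, and
\begin{equation}
I_m=\Big(\frac m{2\pi\hbar}\Big)^{D/2}\int e^{im\Psi(z)/\hbar}\,
w_m(z;\hbar)\,\rho_m(z)\,dz,\qquad w_m\sim\sum_{r\ge0}\hbar^rw_{m,r},
\label{main}
\end{equation}
where $\rho_m$ is a cutoff equal to $1$ near $C$. The amplitude has the following properties.
\begin{itemize}
\item[(a)] $w_{m,0}=b_0\,\det\big(1+M(z)+\cdots+M(z)^{m-1}\big)^{-1/2}$, with the continuous branch for which $w_{m,0}=b_0J_m$ on $C$.
\item[(b)] For each $r$ and each multi-index $\alpha$, one finite dimensional subspace of $\cQ$ contains the sequences $m\mapsto\partial^\alpha w_{m,r}(z)/J_m$ for all $z\in C$.
\end{itemize}
\end{thm}

Thus an admissible repetition is described by the phase function of a single period, with $\hbar$ replaced by $\hbar/m$. The persistence of isolation is known \cite{gm,gg}, and comes out of the proof. The rest of this section proves the theorem.

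\subsection{Fourier modes of the second variation}

At a constant sequence $y_j=y$, the Hessian of $R_m$ in the variables $y_j$ commutes with the cyclic shift. On the mode $\omega^jv$, with $\omega^m=1$, it acts as
\begin{equation}
A(\omega)=W''(z)-\omega^{-1}B-\omega B^T ,
\end{equation}
where $W''$ is the Hessian in $y$. The first identity below is a form of Hill's formula (compare \cite{mm}).

\begin{lem}\label{L1}
Let $e^{\pm i\zeta_a(z)}$ be the eigenvalues of $M(z)$. For $\omega\ne0$,
\begin{equation}
\det(-iA(\omega))=b_0^2\prod_{a=1}^n\big(2\cos\zeta_a(z)-\omega-\omega^{-1}\big).
\label{hill}
\end{equation}
There are matrices $X_0,X_1,X_2$, independent of $\omega$, such that
\begin{equation}
A(\omega)^{-1}=X_0+X_1(\omega-M(z))^{-1}X_2
\label{inv}
\end{equation}
whenever $\omega$ is not an eigenvalue of $M(z)$.
\end{lem}

\pf
Write $v=(p_0,q_1,\dots,q_N)$, and put $q_0=q_N/\omega$ and $p_N=\omega p_0$. Then $x_k=(p_k,q_k)$ satisfies $x_N=\omega x_0$. The equation $A(\omega)v=f$ reads
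\begin{equation}
S_{k,pp}\,p_k+S_{k,pq}\,q_{k+1}-q_k=f_k,\qquad
S_{k,qp}\,p_k+S_{k,qq}\,q_{k+1}-p_{k+1}=f_k' .
\label{rec}
\end{equation}
Since $S_{k,pq}$ is invertible, this says that $x_{k+1}$ is $M_kx_k$ plus a linear function of $(f_k,f_k')$. Hence $v=X_1x_0+X_0f$ and $x_N=Mx_0+X_2f$, with matrices independent of $\omega$. The condition $x_N=\omega x_0$ gives (\ref{inv}). It also shows that $\ker A(\omega)\simeq\ker(M-\omega)$.

Since $B$ has rank $n$, $\omega^n\det A(\omega)$ is a polynomial of degree at most $2n$. Up to a fixed sign, the coefficient of $\omega^{2n}$ is the minor obtained by deleting the columns $p_0$ and the rows $f_{N-1}'$, and putting $1/\omega=0$. By (\ref{rec}) this minor is block triangular, with diagonal blocks $S_{k,pq}$ and $-1$. So the coefficient is $\pm b_0^2$, with a sign depending only on $n$ and $N$.

If $M$ has simple eigenvalues, we know all $2n$ roots, and (\ref{hill}) follows up to this sign. Such matrices are dense, and $M_0$ can be varied freely through $S_0''$, so the same holds in general. To find the sign take $S_k=q\cdot p$ and $|\omega|=1$. Then $A$ is Hermitian and off-diagonal with respect to the splitting into $p$ and $q$, and its off-diagonal block has determinant $(1-\omega^{-1})^n$. Thus $\det(-iA)=|1-\omega^{-1}|^{2n}=(2-\omega-\omega^{-1})^n$, in agreement with (\ref{hill}).
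\qed

\subsection{Integration over the fluctuation}

Put $y_j=y+\xi_j$, where $\xi$ belongs to the space $V_m=\{\sum_j\xi_j=0\}$. The measure becomes $m^{D/2}dy\,d\xi$, with the Euclidean measure on $V_m$.

The gradient of $R_m$ at a constant sequence is again a constant sequence, and so it is orthogonal to $V_m$. Hence $\xi=0$ is stationary in $\xi$ {\em for every $z$}, and the value of $R_m$ there is $m\Psi(z)$. The Hessian on $V_m$ is the direct sum of the $A(\omega)$ with $\omega^m=1$, $\omega\ne1$. For admissible $m$ it is invertible on $C$ by Lemma \ref{L1}.

Since $C$ is compact, $\xi=0$ is the only small stationary point for all $z$ near $C$. The nearby critical points of $R_m$ are therefore those of $\Psi$, which proves the isolation. We choose $\rho$ as the product of $\rho_m(z)$ and a cutoff in $\xi$. Stationary phase in $\xi$, with $z$ as a parameter (\cite{hor}, \S7.7), gives (\ref{main}). The leading amplitude $w_{m,0}$ is $b_0^m$ times the Fresnel factor $e^{i\pi\,{\rm sgn}/4}|\det|^{-1/2}$ of the Hessian on $V_m$.

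The Hermitian matrices $A(\omega)$ and $A(\bar\omega)$ are complex conjugate and have the same eigenvalues. A non-real pair $\omega,\bar\omega$ therefore contributes exactly $1/\det(-iA(\omega))$ to the Fresnel factor.

For even $m$ there is also the mode $\omega=-1$. The square of its Fresnel factor is $1/\det(-iA(-1))$. By (\ref{hill}), on $C$ this factor is
\begin{equation}
\frac{e^{i\pi\,{\rm sgn}A(-1)/4}}{|\det A(-1)|^{1/2}}
=\frac{\epsilon}{b_0\prod_{a=1}^n2\cos(\zeta_a/2)},\qquad\epsilon=\pm1 .
\label{eps}
\end{equation}
The sign does not depend on $m$, and it is constant because $C$ is connected. If $-1$ is a multiplier, no even $m$ is admissible and we put $\epsilon=1$.

Multiplying these contributions, and using (\ref{hill}) and (\ref{cheb}), we find that the Fresnel factor on $C$ is $b_0^{1-m}J_m$. The same computation at any nearby $z$ shows that its square is $b_0^{2-2m}/\det(1+M+\cdots+M^{m-1})$. This proves (a).

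The Maslov index $\mu_m$ is minus one half of the signature of the full Hessian \cite{sugita}. Thus the phase of $J_m$ is $e^{-i\pi(\mu_m-\mu_1)/2}$. For a non-degenerate orbit, comparison with (\ref{old}) identifies $\epsilon$ with $(-1)^k$.

\subsection{Higher order terms}

The inverse of the Hessian on $V_m$, extended by zero on the constant sequences, has the blocks $G_m(j-j')$, where
\begin{equation}
G_m(j)=\frac1m\sum_{\omega^m=1,\ \omega\ne1}\omega^jA(\omega)^{-1}.
\end{equation}
Consider a finite oriented graph with vertices $1,\dots,v$, in which loops and multiple edges are allowed. Attach a pair of matrix indices to each edge $e$. We define its {\em graph sum} by
\begin{equation}
\sum_{j_1,\dots,j_v\in\mathbb Z/m}\ \prod_e
\big[G_m(j_{e^+}-j_{e^-})\big]_{\alpha_e\beta_e},
\label{graph}
\end{equation}
where $e^\pm$ are the ends of $e$.

\begin{lem}\label{L2}
For a fixed graph, the sequences (\ref{graph}), for all $z\in C$, lie in one finite dimensional subspace of $\cQ$.
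\end{lem}

\pf
Represent $j\in\mathbb Z/m$ by $1\le j\le m$. By (\ref{inv}),
\begin{equation}
G_m(j)=\Big(\delta_{j,m}-\frac1m\Big)X_0+X_1F_{m,j}(M)X_2,
\end{equation}
\begin{equation}
F_{m,j}(\lambda)=\frac1m\sum_{\omega^m=1,\ \omega\ne1}\frac{\omega^j}{\omega-\lambda}
=\frac{\lambda^{j-1}}{1-\lambda^m}-\frac1{m(1-\lambda)}.
\label{F}
\end{equation}
The last equality follows by expanding in powers of $\lambda$. By the Jordan decomposition, $F_{m,j}(M)$ is a linear combination of the derivatives $F^{(r)}_{m,j}(\lambda)$, with $r<2n$ and $\lambda$ a multiplier. The matrix coefficients depend on $z$ but not on $m$ or $j$.

There are three types of multipliers.
\begin{itemize}
\item At $\lambda=\eta_a\neq1$ we differentiate (\ref{F}) as it stands.
\item At $\lambda=1/\eta_a\ne1$ we first write its first term as $-\lambda^{-(m-j)-1}/(1-\lambda^{-m})$.
\item At $\lambda=1$ the two poles in (\ref{F}) cancel. With $\lambda=e^t$, the first term is
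$-\frac{e^{(j-1)t}}{mt}\cdot\frac{mt}{e^{mt}-1}$.
Hence the derivatives are polynomials in $j$, $m$ and $1/m$.
\end{itemize}
It follows that the entries of $G_m(0)$ belong to $\cQ$. For $1\le j\le m-1$, the entries of $G_m(j)$ are linear combinations, with coefficients in $\cQ$, of
\begin{equation}
j^r\gamma^j\quad\mbox{and}\quad(m-j)^r\gamma^{m-j},\qquad
\gamma\in\{1,\eta_1,\dots,\eta_{n_1}\}.
\label{blocks}
\end{equation}

By translation invariance, (\ref{graph}) is $m$ times the sum with $j_1=0$. Split that sum according to which of the $j_i$ coincide and in which order the distinct ones lie on the circle. There are finitely many such patterns. A pattern with $h$ distinct sites is parametrized by the gaps $d_1,\dots,d_h\ge1$ between them, with $\sum d_c=m$.

For an edge joining different sites, $j$ is a sum of consecutive gaps and $m-j$ is the sum of the other gaps. By (\ref{blocks}), the contribution of the pattern is a combination, with coefficients in $\cQ$, of the sums
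\begin{equation}
\sum_{d_1+\cdots+d_h=m}\ \prod_{c=1}^h d_c^{\,r_c}\gamma_c^{\,d_c}.
\label{conv}
\end{equation}
Here each $\gamma_c$ is a product of non-negative powers of the $\eta_a$.

The sum (\ref{conv}) is the coefficient of $t^m$ in $\prod_c\sum_{d\ge1}d^{\,r_c}(\gamma_ct)^d$. This is a rational function which is bounded at infinity and has poles only at the points $1/\gamma_c$. By partial fractions, (\ref{conv}) equals $\sum_cP_c(m)\gamma_c^m$ with polynomials $P_c$, for every $m\ge1$. So it belongs to $\cQ$.

Only finitely many elements of $\cQ$ have appeared, and they depend only on the graph and the multipliers. The point $z$ enters only through the numerical coefficients.
\qed

We can now prove (b). Let $W_3(\xi)$ be the part of the Taylor series of $W(y+\xi)$ of degree at least $3$, and put
\begin{equation}
V(\xi)=\frac i\hbar W_3(\xi)+\log\frac{b(y+\xi;\hbar)}{b_0(y)} .
\end{equation}
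Different periods are coupled only through the quadratic term containing $B$. The stationary phase series is therefore
\begin{equation}
\frac{w_m}{w_{m,0}}\sim\Big\langle\exp\sum_{j\in\mathbb Z/m}V(\xi_j)\Big\rangle,
\qquad\langle\xi_j\xi_{j'}^T\rangle=i\hbar\,G_m(j-j'),
\end{equation}
where the average is evaluated by Wick's rule. If $\xi$ is counted as $\hbar^{1/2}$, every term of $V$ is at least of order $\hbar^{1/2}$. Hence $w_{m,r}/w_{m,0}$ is a finite linear combination of graph sums. Neither the graphs nor the coefficients, which are smooth functions of $z$, depend on $m$.

The class of such combinations is closed under products, by disjoint union of graphs. It is also closed under a derivative $\partial$ in $z$, since
\begin{equation}
\partial G_m(j-j')=-\sum_{j''}G_m(j-j'')\,(\partial W'')\,G_m(j''-j')
\end{equation}
only inserts a vertex into an edge. Finally, the class contains
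\begin{equation}
\partial\log w_{m,0}=\sum_{j\in\mathbb Z/m}
\Big\{\partial\log b_0-\frac12{\rm tr}\big(G_m(0)\,\partial W''\big)\Big\}.
\end{equation}
By induction on $|\alpha|$ it contains $\partial^\alpha w_{m,r}/w_{m,0}$. Since $w_{m,0}=b_0J_m$ on $C$, Lemma \ref{L2} gives (b). This completes the proof of Theorem \ref{T1}.

\section{Asymptotic expansion of the repetitions}\label{asy}

From now on $H$ is assumed to be real analytic near the trajectories of $\Gamma$. Then $\Psi$ is analytic near $C$. An analytic function is locally constant on its critical set, so $\Psi$ has a constant value $R$ on $C$. This value is $\oint(p\,dq-H\,dt)$ in case (I) and $\oint p\,dq$ in case (II).

\subsection{Admissible repetitions}

\begin{thm}\label{T2}
Let $\Gamma$ be isolated at $1$. There are $Q_{\sigma,l}\in\cQ$ such that, for every admissible $m$,
\begin{equation}
I_m\sim e^{imR/\hbar}J_m\sum_{\sigma}\sum_{l=0}^{D}Q_{\sigma,l}(m)
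\Big(\frac m\hbar\Big)^\sigma\Big(\log\frac m\hbar\Big)^l .
\label{exp}
\end{equation}
The exponents $\sigma$ run through a set of rational numbers which is independent of $m$, is bounded above, and has a common denominator.
\end{thm}

\pf
Apply (\ref{osc}) to each term of (\ref{main}), with $s=m/\hbar$, and write $\hbar^r=m^rs^{-r}$. This gives (\ref{exp}) with the finite sums
\begin{equation}
Q_{\sigma,l}(m)=(2\pi)^{-D/2}\sum_{r\ge0}m^r\,
\frac{T_{D/2-\sigma-r,\,l}(w_{m,r})}{J_m}.
\label{Q}
\end{equation}
The distributions $T_{\beta,l}$ belong to the phase $\Psi$, and so they do not depend on $m$.

Let $T$ be one of them. It is supported on $C$ and hence has finite order. By Theorem \ref{T1}(b), one finite dimensional space $\mathcal V\subset\cQ$ contains the sequences $\partial^\alpha w_{m,r}(z)/J_m$ for all $z\in C$ and all $|\alpha|$ up to this order. Choose admissible integers $m_1,\dots,m_h$ and a basis $e_1,\dots,e_h$ of $\mathcal V$ with $e_i(m_{i'})=\delta_{ii'}$. Every $e\in\mathcal V$ satisfies $e(m)=\sum_ie_i(m)e(m_i)$. Therefore the function
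\begin{equation}
\frac{w_{m,r}(z)}{J_m}-\sum_ie_i(m)\frac{w_{m_i,r}(z)}{J_{m_i}}
\end{equation}
vanishes on $C$, together with its derivatives up to the order of $T$. By item 2 of Appendix \ref{quoted}, it is annihilated by $T$. Thus $T(w_{m,r})/J_m$ is a linear combination of the $e_i(m)$ with constant coefficients, and (\ref{Q}) belongs to $\cQ$.
\qed

In many cases the leading term is completely explicit.

\begin{cor}\label{C1}
Suppose that the leading non-zero distribution $T_{\beta,l}$ in (\ref{osc}) is a measure, and that $T_{\beta,l}(b_0)\ne0$. Put $\sigma=D/2-\beta$. Then for admissible $m$,
\begin{equation}
I_m=e^{i(m-1)R/\hbar}\,\epsilon^{m-1}\,m^{\sigma-n_0}
\prod_{a\le n_1}\frac{\sin(\zeta_a/2)}{\sin(m\zeta_a/2)}\;I_1\,(1+o(1)).
\label{lead}
\end{equation}
\end{cor}

\pf
Only $r=0$ contributes to the leading coefficient (\ref{Q}). A measure on $C$ sees only the values of $w_{m,0}$ on $C$, which are $b_0J_m$.
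\qed

For a non-degenerate fixed point, $\sigma=n_0=0$ and (\ref{lead}) is the law (\ref{old}). Next let $\Gamma$ be an isolated fixed point with $\dim\ker(M-1)=1$. In suitable coordinates $\Psi-R$ is a non-degenerate quadratic form in $D-1$ variables plus $\pm t^r$, with $r\ge3$. The leading distribution is a non-zero multiple of the delta function, and (\ref{lead}) holds with $\sigma=1/2-1/r$. At a tangent bifurcation $(r=3,\ n_0=1)$ the amplitude is thus proportional to $\hbar^{-1/6}m^{-5/6}$ times the sine factors.

\subsection{Arbitrary repetitions}\label{all}

Let $L$ be the least common multiple of the orders of those multipliers which are roots of unity ($L=1$ if there are none). Assume that $\Gamma$ is isolated at $L$. It is then isolated at every divisor of $L$.

Given any $m$, put $d=\gcd(m,L)$. If a multiplier satisfies $\lambda^m=1$, its order divides both $m$ and $L$, and so $\lambda^d=1$. Hence $m/d$ is admissible for the $d$-fold orbit. Theorems \ref{T1} and \ref{T2}, applied to the $d$-fold orbits with $d\,|\,L$, therefore describe all repetitions.

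We define the {\em order} of $I_m$ to be the pair $(\sigma,l)$ for which $|I_m|\asymp\hbar^{-\sigma}|\log\hbar|^l$, and to be $-\infty$ if $I_m=O(\hbar^\infty)$. Orders are compared lexicographically. Let $P$ be the number of roots of unity in the multiplicative group generated by the multipliers. It is finite because the group is finitely generated.

\begin{thm}\label{T3}
Let $\Gamma$ be isolated at $L$. On each residue class modulo $P$, the order of $I_m$ has a maximum, and it equals this maximum for all but finitely many $m$ in the class.

The same holds, with a suitable $P$, for the sum of the contributions of finitely many such orbits with the same period and action.
\end{thm}

\pf
The roots of unity in the group form a cyclic group of order $P$. So $L$ divides $P$, and $d=\gcd(m,L)$ is constant on a class $m=m_0+Pt$. Use (\ref{exp}) for the $d$-fold orbit. Its factor $J$ never vanishes. After multiplication by a non-vanishing denominator, each coefficient $Q_{\sigma,l}$ takes the form
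\begin{equation}
\sum_ip_i(t)\gamma_i^t,
\label{ep}
\end{equation}
where the $p_i$ are polynomials and the $\gamma_i$ are distinct $P$-th powers of elements of the group. The $P$-th powers form a torsion-free group, so no ratio of two different $\gamma_i$ is a root of unity. By the Skolem-Mahler-Lech theorem, (\ref{ep}) either vanishes identically or has finitely many zeros.

If all coefficients vanish identically, the order is $-\infty$ on the whole class. Otherwise, let $(\sigma,l)$ be the largest pair whose coefficient does not. The order is at most $(\sigma,l)$ on the class, with equality outside the finitely many zeros of that coefficient.

For several orbits, consider the group generated by all the numbers $e^{-i\zeta_a/2}$. Take $P$ divisible by its number of roots of unity, and by $2L$ for each orbit. On a class modulo $P$, the integers $d$ and the signs in (\ref{J}) are constant. By (\ref{J}), each factor $J$ is then a rational function of $m$ and the $e^{-im\zeta_a/2}$. Expand all contributions in $m/\hbar$ and $\log(m/\hbar)$ and add them. After clearing denominators the coefficients again have the form (\ref{ep}), and the same argument applies.
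\qed

In particular, if one repetition is not $O(\hbar^\infty)$, then all sufficiently large repetitions in its class contribute at least as strongly. The Maslov phase is essential for the second part, since it turns the absolute values in the amplitudes into the rational expression (\ref{J}).

The order need not be constant on the admissible integers, and it need not be exactly periodic. In Appendix \ref{direct} we construct isolated fixed points for which every $m$ is admissible, with either of the following properties.
\begin{itemize}
\item A prescribed repetition $m_0$, which may be the primitive orbit, has lower order than all but finitely many others.
\item Every even repetition has lower order than every odd one.
\end{itemize}

\section{Sum over repetitions}\label{sum}

Suppose that $1$ is the only possible multiplier on the unit circle, so that ${\rm Im}\,\zeta_a<0$ for $a\le n_1$. Then every $m$ is admissible. Rearrange (\ref{exp}), multiplied by $m$ in case (II), as
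\begin{equation}
Z_m\ \mbox{ or }\ i\hbar g_m\ \sim\
e^{imR/\hbar}\sum_{\sigma,l}c_{\sigma,l}(m)\,\hbar^{-\sigma}|\log\hbar|^l .
\end{equation}
At each order, the sum over repetitions is
\begin{equation}
\Sigma_{\sigma,l}(\theta)=\sum_{m=1}^\infty c_{\sigma,l}(m)\,e^{im\theta},
\end{equation}
where $\theta=R/\hbar$ is regarded as a free complex variable. We write $\epsilon=(-1)^\kappa$.

\begin{thm}\label{T4}
Let $\Gamma$ be isolated at $1$. Each $\Sigma_{\sigma,l}$ converges for ${\rm Im}\,\theta>0$. It extends holomorphically to the plane cut along the half-lines which run vertically downwards from the points
\begin{equation}
\theta=(2\nu_0+\kappa)\pi+\sum_{a\le n_1}\Big(\nu_a+\frac12\Big)\zeta_a,
\qquad\nu_0\in\mathbb Z,\quad\nu_1,\dots,\nu_{n_1}\in\mathbb Z_{\ge0}.
\label{BS}
\end{equation}
Under the hypothesis of Corollary \ref{C1}, the leading sum is a non-zero constant times
\begin{equation}
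\sum_{\nu_1,\dots,\nu_{n_1}\ge0}{\rm Li}_s(t_\nu),\qquad
t_\nu=\epsilon\exp i\Big[\theta-\sum_{a\le n_1}\Big(\nu_a+\frac12\Big)\zeta_a\Big],
\label{Li}
\end{equation}
where $s=n_0-\sigma$ in case (I) and $s=n_0-1-\sigma$ in case (II).
\end{thm}

\pf
We have $1/(2i\sin(m\zeta_a/2))=e^{-im\zeta_a/2}/(1-\eta_a^m)$ and $|\eta_a|<1$. Expand all the powers of $1/(1-\eta_a^m)$ in $J_mQ_{\sigma,l}(m)$. Since $\cQ$ is generated without negative powers of $\eta_a^m$, we find that $c_{\sigma,l}(m)e^{im\theta}$ is a finite sum of terms
\begin{equation}
m^{-s}(\log m)^h\sum_{\nu_1,\dots,\nu_{n_1}\ge0}c_\nu\,t_\nu^m .
\end{equation}
The $c_\nu$ are independent of $m$ and grow at most polynomially in $\nu$. For ${\rm Im}\,\theta>0$ the sum over $m$ and $\nu$ converges absolutely, and gives $\sum_\nu c_\nu(-\partial_s)^h{\rm Li}_s(t_\nu)$.

Each term is holomorphic unless $t_\nu\in[1,\infty)$, which happens exactly on the stated half-lines. On a compact set of $\theta$, the numbers $t_\nu$ tend to zero exponentially in $|\nu|$, and $\partial_s^h{\rm Li}_s(t)=O(t)$. So the series converges locally uniformly in the cut plane. Formula (\ref{Li}) is the same calculation applied to (\ref{lead}).
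\qed

Equation (\ref{BS}) is the quantization condition of \cite{sugita}, with the signs of the angles chosen so that the geometric series converge. The degenerate directions add no quantum number to it. They change the type of the singularity. By item 5 of Appendix \ref{quoted}, the singular part of a term of (\ref{Li}) at distance $\delta$ from (\ref{BS}) is proportional to $\delta^{s-1}$, or to $\delta^{s-1}\log\delta$ if $s$ is a positive integer. Table \ref{tab} lists some cases. Similar branch points are familiar in classical zeta functions of maps with marginal fixed points \cite{act}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
orbit & $n_0$ & $\sigma$ & singularity\\ \hline
non-degenerate fixed point (I) & $0$ & $0$ & $\delta^{-1}$\\
non-degenerate closed orbit (II) & $1$ & $0$ & $\delta^{-1}$\\
tangent bifurcation (I) & $1$ & $1/6$ & $\delta^{-1/6}$\\
fixed point of type $\pm t^r$ (I) & $n_0$ & $1/2-1/r$ & $\delta^{\,n_0-3/2+1/r}$\\ \hline
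\end{tabular}
\end{center}
\caption{Singularities of the leading sum over repetitions.}
\label{tab}
\end{table}

Other roots of unity may be allowed among the multipliers if $\Gamma$ is isolated at $L$. Apply the proof to each class of $m$ modulo $2L$, using \S\ref{all}. On such a class the signs, and all the factors containing $m$-th powers of roots of unity, are constant. The indicator function of the class is a combination of the $e^{-i\pi\nu_0m/L}$. The continuation statement therefore holds with $(2\nu_0+\kappa)\pi$ replaced by $\nu_0\pi/L$, and with the sum in (\ref{BS}) restricted to the non-real angles.

For an elliptic angle which is not a rational multiple of $\pi$, Theorems \ref{T1}--\ref{T3} apply. The geometric series diverges in that case, and we make no claim about the sum over $m$.

\section{Conclusion}

We have extended the repetition law of the trace formula from the quadratic approximation to orbits with arbitrary degeneracy, and to all orders in $\hbar$. An admissible repetition has the phase function of the primitive orbit, with $\hbar/m$ in place of $\hbar$. The remaining dependence on $m$ is the sine factor (\ref{J}) times rational functions of $m$ and the $m$-th powers of the multipliers.

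For analytic systems this structure makes the order of the contributions eventually periodic. For orbits without irrational elliptic angles, it also locates the singularities of the sum over repetitions at every order.

Our remainders are not uniform in $m$, and so we do not claim that the points (\ref{BS}) are eigenvalues or resonances of $\hat H$. A version of Theorem \ref{T1} in which $m$ grows like a power of $1/\hbar$ would be needed to relate degenerate orbits to individual levels.

\appendix
\section{Direct calculation of an example}\label{direct}

\subsection{The Hamiltonian}

Take $n=12$. Let $u$ and $v$ be the sums of $(p_i^2+q_i^2)/2$ over $1\le i\le5$ and over $6\le i\le10$. Let $A_1,A_2$ be the same expressions for $i=11$ and $i=12$. With a constant $c>0$ to be chosen, put
\begin{equation}
\Lambda=(u^2-3uv+v^2)^2+c\,u^2v^2,\qquad F=(u-v)\Lambda,\qquad f=(u-v)^2(u+v)^3 .
\end{equation}
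Let $h(u,v,A_1,A_2)$ be a real, smooth, compactly supported function which near $0$ equals
\begin{equation}
h=-F\,(1+e_0f)+\sum_{a=1,2}(\alpha_a+e_af)A_a .
\end{equation}
Here $e_0,e_1,e_2$ are real and $\alpha_a/2\pi$ is irrational. We define $\hat H$ as the same function of the four commuting oscillators. By the functional calculus (\cite{ds}, Ch.~8), its Weyl symbol has the form required in \S\ref{path}, with $H=h$.

We are in case (I) with $\Gamma=\{0\}$. The multipliers are $1$ and $e^{\pm i\alpha_a}$, so every $m$ is admissible. A fixed point near $0$ must satisfy $A_1=A_2=0$ and $u\partial_uh=v\partial_vh=0$. Euler's identity gives $F(1+2e_0f)=0$, and hence $u=v$. Then $u\partial_uh=-u\Lambda$ forces $u=v=0$. So the origin is isolated.

\subsection{Homogeneous integrals}

The functions $u\partial_uF$ and $v\partial_vF$ have no common zero in the closed quadrant except the origin. Away from the origin we can therefore integrate by parts with the fields $u\partial_u$ and $v\partial_v$, which give no boundary terms.

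Let $a$ be a homogeneous polynomial of degree $d$, let $\beta=(d+2)/5$, and let $\chi$ be a cutoff equal to $1$ near $0$. Rescaling by $s^{-1/5}$ and using the coordinates $(u,v)=(re^t,re^{-t})$, we obtain
\begin{equation}
\iint_{u,v>0}a\chi\,e^{isF}du\,dv=\mathcal C[a]\,s^{-\beta}+O(s^{-\infty}),\qquad
\mathcal C[a]=\frac25\Gamma(\beta)\int_{-\infty}^\infty\frac{a(t)\,dt}{(0-iF(t))^{\beta}} .
\label{hom}
\end{equation}
Here $a(t)$ means $a(e^t,e^{-t})$. By the same rescaling, a smooth amplitude which vanishes to order $d$ at $0$ contributes $O(s^{-\beta})$.

We have $F(t)=2\Lambda(t)\sinh t$, with the even function $\Lambda(t)=(2\cosh2t-3)^2+c$. Thus $\mathcal C[u^4v^4]$ is a non-zero constant times
\begin{equation}
\int\frac{\Lambda(t)^{-2}\,dt}{(\sinh t+i0)^2}
=\int\frac{\Lambda(t)^{-2}-\Lambda(0)^{-2}}{\sinh^2t}\,dt-2\Lambda(0)^{-2}.
\end{equation}
This real number tends to $+\infty$ as $c\to0$. Its product with $\Lambda(0)^2$ tends to $-2$ as $c\to\infty$. By continuity we can fix $c$ so that $\mathcal C[u^4v^4]=0$.

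On the other hand, $\mathcal C[u^4v^4f]$ is a non-zero constant times
\begin{equation}
\int\frac{\Lambda(t)^{-3}\cosh^3t}{\sinh t+i0}\,dt=-i\pi\Lambda(0)^{-3}\ne0 .
\end{equation}

\subsection{The trace}

Take $\hat\chi=\chi(\hat u,\hat v)\chi_1(\hat A_1)\chi_1(\hat A_2)$, with small supports, and compute $Z_m$ in the common eigenbasis. By repeated summation by parts, the sum over the eigenvalues of $\hat A_a$ gives $1/\{2i\sin(m(\alpha_a+e_af)/2)\}$, up to a uniform error $O(\hbar^\infty)$.

The multiplicity of $u\in\{\hbar/2,3\hbar/2,\dots\}$ as an eigenvalue of $\hat u$ is
\begin{equation}
\frac{(u^2-\hbar^2/4)(u^2-9\hbar^2/4)}{24\hbar^4},
\end{equation}
and the same holds for $v$. We choose the support of $\chi$ so small that the first derivatives of $mF(1+e_0f)$ are less than $\pi$ in modulus there. In Poisson's summation formula, the non-zero frequencies then have no stationary point. For a weight $u^r$ with $r=2$ or $4$, they contribute $O(\hbar^{r+1})$ to $\hbar\sum_u$, by $r+1$ integrations by parts. Hence, with $s=m/\hbar$,
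\begin{equation}
24^2\hbar^{10}Z_m=\iint_{u,v>0}
\frac{u^4v^4-\frac52\hbar^2(u^2v^4+u^4v^2)}{\prod_a2i\sin(m(\alpha_a+e_af)/2)}\,
\chi\,e^{isF(1+e_0f)}du\,dv+O(\hbar^4).
\end{equation}

Take $(1+e_0f)^{1/5}(u,v)$ as new variables. The phase becomes $sF$, and $u^4v^4du\,dv$ acquires the factor $1-3e_0f+O(f^2)$. Now apply (\ref{hom}). The term of order $s^{-2}$ vanishes by the choice of $c$. The terms containing $f^2$ are $O(\hbar^4)$, and those containing $\hbar^2$ are $O(\hbar^{18/5})$. The result is
\begin{equation}
Z_m=-\frac{\mathcal C[u^4v^4f]\;\hbar^{-7}}{24^2\,m^3\prod_a2i\sin(m\alpha_a/2)}
\Big\{3e_0+\frac m2\sum_{a=1,2}e_a\cot\frac{m\alpha_a}2\Big\}+O(\hbar^{-32/5}).
\end{equation}
The order is $(7,0)$ when the expression in braces is non-zero, and it is lower otherwise.

First take $\alpha_2=\alpha_1$, $e_1=1$, $e_2=0$ and $6e_0=-m_0\cot(m_0\alpha_1/2)$. Then $P=1$. The braces vanish at $m=m_0$. They do not vanish identically, because $m\cot(m\alpha_1/2)$ is unbounded. By Theorem \ref{T3}, the order is $(7,0)$ for all but finitely many $m$, and $m_0$ is an exception.

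Next take $\alpha_2=\alpha_1+\pi$, $e_1=1$, $e_2=-1$ and $e_0=0$. Then $L=1$ but $P=2$. The braces vanish for even $m$, and they equal $m/\sin(m\alpha_1)\ne0$ for odd $m$.

\section{Quoted results}\label{quoted}

\begin{enumerate}
\item Let $\Psi$ be real analytic and non-constant on a connected open set $\Omega\subset\mathbb R^h$. Let its critical set $C$ be compact, with $\Psi=R$ on $C$. For $\phi\in C_c^\infty(\Omega)$ and $s\to+\infty$,
\begin{equation}
\int e^{is\Psi}\phi\,dz\sim e^{isR}\sum_\beta\sum_{l=0}^{h-1}
T_{\beta,l}(\phi)\,s^{-\beta}(\log s)^l .
\label{osc}
\end{equation}
The $\beta$ are positive rational numbers with a common denominator which depends only on $\Psi$. The $T_{\beta,l}$ are distributions supported on $C$. This is Theorem 6.3 of \cite{agv}, combined with a finite partition of unity near $C$.

\item A compactly supported distribution of order $r$ annihilates every smooth function whose derivatives of order at most $r$ vanish on its support (\cite{hor}, Theorem 2.3.3).

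\item (Skolem-Mahler-Lech \cite{lech}.) Let $\gamma_i$ be finitely many non-zero complex numbers such that $\gamma_i/\gamma_{i'}$ is not a root of unity for $i\ne i'$. Let $p_i$ be polynomials, not all zero. Then $\sum_ip_i(t)\gamma_i^t$ vanishes for only finitely many integers $t\ge0$.

\item Comparing zeros of monic polynomials in $2\cos\zeta$, one has
\begin{equation}
\prod_{0<r<m/2}\Big(2\cos\zeta-2\cos\frac{2\pi r}m\Big)=
\begin{cases}
\sin(m\zeta/2)/\sin(\zeta/2)&(m\mbox{ odd}),\\
\sin(m\zeta/2)/\sin\zeta&(m\mbox{ even}).
\end{cases}
\label{cheb}
\end{equation}

\item The polylogarithm ${\rm Li}_s(t)=\sum_{m\ge1}t^m/m^s$ extends holomorphically to $s\in\mathbb C$, $t\notin[1,\infty)$. Near $\delta=0$, and up to a holomorphic function, ${\rm Li}_s(e^{i\delta})$ equals $\Gamma(1-s)(-i\delta)^{s-1}$ if $s$ is not a positive integer. For a positive integer $s$ it equals $-(i\delta)^{s-1}\log(-i\delta)/(s-1)!$ in the same sense.
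\end{enumerate}

\end{document}
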